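\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Rd}{\mathbb{R}^{n}_{\downarrow}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hyperbolic polynomials, Horn's inequalities and submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leake and Ryder conjectured a submodular form of Horn's inequalities for the
zeros of finite free convolutions of three hyperbolic polynomials. These
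convolutions are the mean characteristic polynomials of sums of randomly
rotated Hermitian matrices. We prove that, in every dimension $n$, the spectra
of the random sums can be coupled so that all the conjectured inequalities
hold almost surely. The same is true for singular values of products. For the
polynomials we obtain every conjectured inequality with an error
$O(\sqrt n\log n)$. We also prove an exact inequality for the $k$ largest
zeros, which extends the Marcus--Spielman--Srivastava root bound to a relation
in the spectral order. The exact conjecture for polynomials remains open.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Let $\calH_n$ be the set of monic polynomials of degree $n$ that are
\emph{hyperbolic}, that is, have only real zeros. Let $\Rd$ be the set of
nonincreasing vectors in $\bR^n$. We write $Z(P)\in\Rd$ for the zeros of
$P\in\calH_n$ and $\sigma(X)\in\Rd$ for the eigenvalues of a Hermitian matrix
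$X$. For $a\in\Rd$ put $S_k(a)=a_1+\dots+a_k$. The \emph{spectral order} is
defined by $a\prec b$ if $S_k(a)\le S_k(b)$ for all $k$, with equality for
$k=n$. The vector $a\cup b$ lists the entries of both $a$ and $b$ in
nonincreasing order.

Put $D=d/dx$. Every $P\in\calH_n$ has the form $p(D)x^n$ for a real polynomial
$p$ with $p(0)=1$. The \emph{finite free convolution} $P\boxplus Q=p(D)Q$ is a
commutative and associative operation, and it preserves $\calH_n$ by a theorem
of Walsh (see \cite{MSS}). For example, the operator $D_\la=(1-\la D)e^{\la D}$
is convolution with $D_\la x^n$. Borcea and Shapiro \cite{BS} proved that
$D_\la$ preserves the spectral order and that $Z(P)\prec Z(D_\la P)$. The first
property extends to all convolutions, and the second to those that fix the mean
of the zeros (\cite{B}, \cite{BB}).

This paper asks how far the zeros spread, and in particular whether an operator
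spreads them less when another one has been applied first. The precise
formulation uses the solution of Horn's problem by Klyachko and by Knutson and
Tao (see \cite[Theorems 1 and 11]{F2}):

\begin{theorem}\label{horn}
The set $\calK_n$ of triples $(\sigma(A),\sigma(B),\sigma(A+B))$, where $A,B$
are Hermitian $n\times n$ matrices, is a closed convex cone. It consists of the
$(\alpha,\beta,\gamma)\in(\Rd)^3$ that satisfy the trace identity and Horn's
inequalities, which have the form
$\sum_{I}\gamma_i\le\sum_{J}\alpha_j+\sum_{K}\beta_k$. A triple of partitions
with at most $n$ parts lies in $\calK_n$ if and only if the
Littlewood--Richardson coefficient $c^{\gamma}_{\alpha\beta}$ is positive.
\end{theorem}

\begin{conjecture}[Leake and Ryder {\cite[\S 2]{LR}}]\label{LRconj}
If $P,Q,R\in\calH_n$ then
\begin{equation}\label{triple}
\big(Z(P\boxplus R),\ Z(Q\boxplus R),\ Z(P\boxplus Q\boxplus R)+Z(R)\big)
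\end{equation}
belongs to $\calK_n$.
\end{conjecture}

As noted in \cite{LR}, the case $R=x^n$ follows from Gurvits's transfer of
Horn's inequalities to hyperbolic polynomials. The inequality for the largest
zeros is the main theorem of \cite{LR}. For $R=D_\la x^n$ with $\la>0$ that
inequality is the root bound of Marcus, Spielman and Srivastava \cite{MSS}.

Given $a,b,\ldots\in\Rd$, let $X_a,X_b,\ldots$ be independent random matrices,
where $X_a=U\diag(a)U^*$ with $U$ Haar distributed on $U(n)$. By \cite{MSS},
\begin{equation}\label{mss}
(P\boxplus Q)(x)=\bE\det(x-X_a-X_b),\qquad a=Z(P),\quad b=Z(Q).
\end{equation}
Let $a\oplus b\oplus\cdots$ be the law of $\sigma(X_a+X_b+\cdots)$, and let
$a\odot b\odot\cdots$ be the law of the ordered logarithms of the singular
values of $e^{X_a}e^{X_b}\cdots$. Our main result says that these random
spectra satisfy the conjectured relation almost surely, once they are suitably
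coupled:

\begin{theorem}\label{main}
Let $a,b,c\in\Rd$ and let $*$ be either $\oplus$ or $\odot$. There are random
vectors $\alpha,\beta,\gamma$ on one probability space, with laws $a*c$, $c*b$
and $a*c*b$, such that almost surely
$$(\alpha,\ \beta,\ \gamma+c)\in\calK_n .$$
If $a_n,b_n\ge0$, one can also arrange that
$\alpha\cup\beta\prec\gamma\cup c$ almost surely.
\end{theorem}

The coupling is not the one given by the matrices themselves. Already the
inequality for the largest eigenvalues fails when $X_a=X_b=\diag(2,0)$ and
$X_c=\diag(0,2)$ (\cite{LR}). Expectations, however, do not depend on the
coupling. Thus Conjecture \ref{LRconj} becomes true in every dimension if one
averages the zeros in \eqref{mss} instead of the coefficients:

\begin{corollary}\label{mean}
Let $X,Y,W$ be independent, unitarily invariant random Hermitian matrices with
integrable norms. Then
$$\big(\bE\,\sigma(X+W),\ \bE\,\sigma(Y+W),\
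\bE\,\sigma(X+Y+W)+\bE\,\sigma(W)\big)\in\calK_n .$$
In particular, for any finite independent family $(X_i)$ of such matrices and
any $k$, the set function
$A\mapsto\bE\,S_k\big(\sigma(\sum_{i\in A}X_i)\big)$ is submodular. The same
statements hold for the logarithmic singular values of products of independent
bi-unitarily invariant matrices, provided those of the factors are integrable.
\end{corollary}

The second part of Theorem \ref{main} gives an inequality in the opposite
direction:

\begin{corollary}\label{super}
Let $X,Y,W$ be bounded, independent, unitarily invariant random Hermitian
matrices, with $X$ and $Y$ positive semidefinite. For every convex
$\varphi:\bR\to\bR$,
$$\bE\tr\varphi(X+W)+\bE\tr\varphi(Y+W)\le
\bE\tr\varphi(X+Y+W)+\bE\tr\varphi(W).$$
\end{corollary}

The coupling comes from a deterministic fact about the Robinson--Schensted
shape $\sh(w)$ of a word $w$.

\begin{theorem}\label{words}
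Let $u,w,v$ be words in the alphabet $\{1,\dots,n\}$. Put $\alpha=\sh(uw)$,
$\beta=\sh(wv)$, $\gamma=\sh(uwv)$ and $\delta=\sh(w)$. Then
$c^{\gamma+\delta}_{\alpha\beta}>0$ and $c^{\gamma\cup\delta}_{\alpha\beta}>0$.
\end{theorem}

We do not prove Conjecture \ref{LRconj} itself, but we obtain two results
towards it. The first covers all of Horn's inequalities, whose two sides may be
of order $n$.

\begin{theorem}\label{approx}
There is an absolute constant $C$ such that, if $n\ge2$ and the zeros of
$P,Q,R\in\calH_n$ lie in $[-1,1]$, then the triple \eqref{triple} is within
$\ell^1$-distance $C\sqrt n\log n$ of $\calK_n$.
\end{theorem}

The second result is exact. Its case $k=1$ is the theorem of Leake and Ryder.

\begin{theorem}\label{exact}
Let $P,Q,R\in\calH_n$, $\delta=Z(R)$ and $1\le k\le n$. Then
$$S_k\big(Z(P\boxplus Q\boxplus R)\big)+\delta_1+\sum_{i=n-k+2}^{n}\delta_i
\le S_k\big(Z(P\boxplus R)\big)+S_k\big(Z(Q\boxplus R)\big).$$
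\end{theorem}

For the operators of Borcea and Shapiro this is the whole conjectured
majorization, so the Marcus--Spielman--Srivastava bound extends to the interior
zeros:

\begin{corollary}\label{Dla}
If $P,Q\in\calH_n$ and $\la\in\bR$ then
$$Z\big(D_\la(P\boxplus Q)\big)+Z(D_\la x^n)\prec Z(D_\la P)+Z(D_\la Q).$$
\end{corollary}

\begin{remark}
Theorem \ref{words} implies $\gamma+\delta\prec\alpha+\beta$. This is a form of
the quadrangle inequality of last passage percolation (see \cite{DZ}). When $u$
and $v$ are single letters, Theorem \ref{words} is close to a result of Fomin
(\cite[Theorem 2.4]{BF}). Combinatorial models for the law $a\oplus b$ are well
known (\cite{H}, \cite{APS}). The possible joint spectra of three matrices and
their partial products or sums are studied in \cite{ABGL} and \cite{ACF}.
\end{remark}

Section 1 contains the proofs. In \S 2 we discuss sharpness, give three
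counterexamples and state some open problems.

\section{Proofs of the main results}

We denote the conjugate of a partition $\mu$ by $\mu'$. The \emph{type} of a
nilpotent operator is the partition formed by the sizes of its Jordan blocks.
Theorem \ref{words} rests on three classical facts.

\begin{enumerate}
\item[(A)] (Greene; see \cite[\S 3.1]{F1}.) The largest size of a union of $k$
weakly increasing subsequences of a word $w$ is $S_k(\sh(w))$. For strictly
decreasing subsequences it is $S_k(\sh(w)')$.
\item[(B)] (Gansner, Saks; see \cite[\S 6]{BF}.) Let $\lhd$ be a strict partial
order on a finite set. Let $N$ be a complex matrix whose entries $N_{ij}$ with
$i\lhd j$ are algebraically independent over $\mathbb{Q}$ and whose other
entries vanish. If $N$ has type $\mu$, then $S_k(\mu)$ is the largest size of a
union of $k$ chains.
\item[(C)] (Green, Klein; see \cite[\S 2]{F2}.) Suppose that a nilpotent
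operator of type $\kappa$ has type $\mu$ on an invariant subspace and type
$\nu$ on the quotient. Then $c^\kappa_{\mu\nu}>0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{words}]
Write $uwv=x_1\cdots x_L$, and let $i\lhd j$ mean that $i<j$ and $x_i>x_j$.
Choose $N$ as in (B) and regard $M=\bC^L$ as a $\bC[t]$-module on which $t$
acts by $N$. Since $N$ is upper triangular, the coordinate subspaces
$M_1\subset M_2$ corresponding to the prefixes $u$ and $uw$ are submodules.

On each of $M_2$, $M/M_1$, $M$ and $M_2/M_1$ the action of $t$ is given by a
diagonal block of $N$. These blocks are matrices as in (B) for the words $uw$,
$wv$, $uwv$ and $w$. By (A) and (B) their types are $\alpha'$, $\beta'$,
$\gamma'$ and $\delta'$.

Let a bar denote the class modulo $M_1$. The maps $x\mapsto(x,\bar x)$ and
$(y,z)\mapsto\bar y-z$ give the usual exact sequence of a pushout square,
$$0\longrightarrow M_2\longrightarrow M\oplus(M_2/M_1)\longrightarrow
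M/M_1\longrightarrow0 .$$
The middle term has type $\gamma'\cup\delta'=(\gamma+\delta)'$.
Littlewood--Richardson coefficients are unchanged when all three partitions are
conjugated, so (C) gives $c^{\gamma+\delta}_{\alpha\beta}>0$.

Now let $i\lhd j$ mean that $i<j$ and $x_i\le x_j$. The four types become
$\alpha,\beta,\gamma,\delta$, and the same sequence gives
$c^{\gamma\cup\delta}_{\alpha\beta}>0$.
\end{proof}

To pass from words to matrices we use random tableaux. Let $\mu$ be a partition
with at most $n$ parts and let $x\in(0,\infty)^n$. Choose a semistandard
tableau $T$ of shape $\mu$ with entries at most $n$, with probability
$x^T/s_\mu(x)$, where $s_\mu$ is the Schur polynomial. We call the row word of
$T$ an \emph{$x$-random word of shape $\mu$}. Its Robinson--Schensted shape is
$\mu$. Put $\rho=\frac12(n-1,n-3,\dots,1-n)$. The next proposition combines
results of Heckman \cite{H} and Klyachko \cite{K}, and we include a short
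proof.

\begin{proposition}\label{limit}
Let $a^1,\dots,a^m\in\Rd$ have nonnegative entries. For an integer $N\ge1$ let
$\kappa_N$ be the shape of the concatenation of independent $x$-random words of
shapes $\mu^j=\lfloor Na^j\rfloor$, $1\le j\le m$. As $N\to\infty$, the law of
$\kappa_N/N$ converges weakly to $a^1\oplus\dots\oplus a^m$ if
$x=\mathbf 1=(1,\dots,1)$, and to $a^1\odot\dots\odot a^m$ if $x=e^{2\rho/N}$.
\end{proposition}

\begin{proof}
Write $\prod_js_{\mu^j}=\sum_\kappa c^\kappa s_\kappa$. Each tableau of shape
$\kappa$ is a product of tableaux of shapes $\mu^1,\dots,\mu^m$ in exactly
$c^\kappa$ ways (\cite[\S 5.1]{F1}). Hence
\begin{equation}\label{law}
\mathbb{P}(\kappa_N=\kappa)=c^\kappa s_\kappa(x)\Big/\prod_js_{\mu^j}(x).
\end{equation}
For $h\in\bC^n$ put $\phi_a(h)=\bE\exp\tr(\diag(h)X_a)$, so that
$\phi_a(h/N)=\phi_{a/N}(h)$. The formulas of Weyl and Harish-Chandra give
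\begin{equation}\label{weyl}
\phi_\rho(h)\,s_\mu(e^h)=s_\mu(\mathbf 1)\,\phi_{\mu+\rho}(h).
\end{equation}

Let $x=\mathbf 1$. By \eqref{law} and \eqref{weyl},
$$\phi_{\rho/N}(h)^{m-1}\,\bE\,\phi_{(\kappa_N+\rho)/N}(h)
=\prod_j\phi_{(\mu^j+\rho)/N}(h).$$
Thus $\bE\,\phi_{(\kappa_N+\rho)/N}(h)\to\prod_j\phi_{a^j}(h)$. For imaginary
$h$ the left side is the characteristic function of the unitarily invariant
matrix with spectrum $(\kappa_N+\rho)/N$, and the limit is that of
$\sum_jX_{a^j}$. L\'evy's continuity theorem proves the first assertion.

Let $x=e^{2\rho/N}$ and put $\psi(c)=\phi_c(2\rho)$, a positive continuous
function. By \eqref{weyl}, the law \eqref{law} has density
$$\psi(\rho/N)^{m-1}\,\psi\big((\kappa+\rho)/N\big)\Big/
\prod_j\psi\big((\mu^j+\rho)/N\big)$$
with respect to the law for $x=\mathbf 1$. The vectors $\kappa_N/N$ are
uniformly bounded. Their law therefore converges to the measure with density
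$\psi(c)/\prod_j\psi(a^j)$ with respect to $a^1\oplus\dots\oplus a^m$.

It remains to identify this measure with $\nu=a^1\odot\dots\odot a^m$. By the
Gelfand--Naimark formula, the functions $g\mapsto\phi_c(h)/\psi(c)$, where $c$
is the vector of logarithmic singular values of $g$, are spherical functions of
$GL_n(\bC)$ (\cite[Ch.~IV, Theorem 5.7]{He}). Their product formula gives
$$\int\frac{\phi_c(h)}{\psi(c)}\,d\nu(c)
=\prod_j\frac{\phi_{a^j}(h)}{\psi(a^j)} .$$
The claim follows from the uniqueness theorem for Fourier transforms on the
space of Hermitian matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is unaffected by adding multiples of $\mathbf 1$ to $a$,
$b$ and $c$, and the second by adding a multiple of $\mathbf 1$ to $c$. We may
therefore assume that all entries are nonnegative.

Take $x=\mathbf 1$ for $\oplus$ and $x=e^{2\rho/N}$ for $\odot$. Let $u,w,v$ be
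independent $x$-random words of shapes $\lfloor Na\rfloor$,
$\lfloor Nc\rfloor$, $\lfloor Nb\rfloor$, and put
$$(\alpha_N,\beta_N,\gamma_N,\delta_N)
=N^{-1}\big(\sh(uw),\sh(wv),\sh(uwv),\sh(w)\big).$$
Theorems \ref{words} and \ref{horn} show that
$(\alpha_N,\beta_N,\gamma_N+\delta_N)\in\calK_n$ for every outcome. Next,
$c^\kappa_{\mu\nu}>0$ implies $\kappa'\prec\mu'+\nu'$. Since conjugation
reverses the order, it also implies $\mu\cup\nu\prec\kappa$. The second part of
Theorem \ref{words} thus gives
$\alpha_N\cup\beta_N\prec\gamma_N\cup\delta_N$.

These random vectors are uniformly bounded, so their joint law converges along
a subsequence. We have $\delta_N\to c$, and the other three marginals of the
limit are the required ones by Proposition \ref{limit}. Both relations define
closed sets, so they hold almost surely in the limit.
\end{proof}

Corollaries \ref{mean} and \ref{super} follow by conditioning on the spectra,
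or singular values, of the three matrices and taking expectations in Theorem
\ref{main}. For the first we use that $\calK_n$ is closed and convex and that
$(\alpha,\beta,\gamma)\in\calK_n$ implies $\gamma\prec\alpha+\beta$. To get
submodularity for two sets $A$ and $B$, take for $X,Y,W$ the sums over
$A\setminus B$, $B\setminus A$ and $A\cap B$. For the second corollary we use
that $a\prec b$ implies $\sum\varphi(a_i)\le\sum\varphi(b_i)$.

By \eqref{mss} and rescaling, Theorem \ref{approx} follows from Corollary
\ref{mean} and the next comparison of the two ways of averaging. The vector $a$
or $b$ is allowed to vanish.

\begin{proposition}\label{compare}
Let $n\ge2$ and $H=X_a+X_b+X_c$, where
$\|a\|_\infty+\|b\|_\infty+\|c\|_\infty\le1$. If $f(x)=\bE\det(x-H)$ then
$\|Z(f)-\bE\,\sigma(H)\|_1\le C\sqrt n\log n$.
\end{proposition}

\begin{proof}
The letter $C$ denotes absolute constants. Haar measure on $U(n)^3$, with the
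Hilbert--Schmidt metric, satisfies a logarithmic Sobolev inequality with
constant $C/n$ (\cite{MM}). By \cite[Theorem 2.1]{BG} it follows that
$\bE e^{F-\bE F}\le\bE e^{C|\nabla F|^2/n}$ for smooth $F$. If $h$ is a smooth
real function and $F=\tr h(H)$, then $|\nabla F|^2\le4\tr h'(H)^2$. So there is
an absolute constant $L$ such that
\begin{equation}\label{bg}
\bE\exp\big(\tr h(H)-\bE\tr h(H)\big)\le
\bE\exp\Big(\frac Ln\tr h'(H)^2\Big).
\end{equation}
Define $\eta>0$ by $\eta^4=8L^2/n^2$. We may assume that $\eta\le1/2$, because
the proposition is trivial for bounded $n$.

Let $\Im z=\eta$ and $\Psi=\frac Ln\tr|z-H|^{-2}$. For
$h(t)=\frac Ln|z-t|^{-2}$ the exponent on the right of \eqref{bg} is at most
$4L^2n^{-2}\eta^{-4}\Psi=\Psi/2$. Hence
$\bE e^{\Psi}\le e^{\bE\Psi}(\bE e^\Psi)^{1/2}$, which means that
$\log\bE e^\Psi\le2\bE\Psi$. Now apply \eqref{bg} to $h(t)=\log|z-t|$. Since
$|f(z)|\le\bE|\det(z-H)|$, we get
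\begin{equation}\label{upper}
u(z):=\log|f(z)|-\bE\log|\det(z-H)|\le\log\bE e^\Psi\le2\bE\Psi .
\end{equation}
The integral of $\Psi$ along the line $\Im z=\eta$ equals $\pi L/\eta$.

Let $N_f(t)$ and $N_H(t)$ count the zeros of $f$ and the eigenvalues of $H$ in
$(-\infty,t]$, and put $\Delta=N_f-\bE N_H$. This function vanishes outside
$[-1,1]$ and has total variation at most $2n$. Its integral is zero, because
the zeros of $f$ sum to $\tr H$. Therefore
$$\Phi(z)=\int\frac{\Delta(t)}{z-t}\,dt$$
is $O(|z|^{-2})$ at infinity, and its integral along $\Im z=\eta$ vanishes.
Integration by parts gives $\Re\Phi=u$. Thus $u$ has integral zero along this
line, and \eqref{upper} yields $\int|u(t+i\eta)|\,dt\le4\pi L/\eta$. The
Schwarz formula
$$\Phi(x+2i\eta)=\frac i\pi\int\frac{u(t+i\eta)}{x-t+i\eta}\,dt$$
then shows that $\int_{-1}^1|\Phi(x+2i\eta)|\,dx\le C\eta^{-1}\log(1/\eta)$.

The function $-\pi^{-1}\Im\Phi(x+2i\eta)$ is the Poisson integral of $\Delta$
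at height $2\eta$. A unit step function differs from its Poisson integral at
this height by at most $C\eta\log(1/\eta)$ in $L^1[-1,1]$. Consequently
$$\|\Delta\|_{L^1}\le C(\eta^{-1}+n\eta)\log(1/\eta)\le C\sqrt n\log n .$$
Finally, let $\tilde H$ be an independent copy of $H$. By Jensen's inequality,
$$\|Z(f)-\bE\,\sigma(H)\|_1\le\bE\|N_f-N_H\|_{L^1}
\le\|\Delta\|_{L^1}+\bE\|\sigma(H)-\sigma(\tilde H)\|_1 .$$
Each eigenvalue of $H$ is a $2$-Lipschitz function on $U(n)^3$, so its variance
is at most $C/n$ by the Poincar\'e inequality. The last term is therefore at
most $C\sqrt n$.
\end{proof}

The proof of Theorem \ref{exact} is algebraic and independent of the above. If
$F$ has zeros $t_1\ge\dots\ge t_n$, we write $F_i=F/(x-t_i)$ and
$F_{ij}=F_i/(x-t_j)$ for $i\ne j$. For polynomials $G,H$ put
$$G\wedge H=G(x)H(y)-H(x)G(y),\qquad
\omega_G=(xG)\wedge G=(x-y)G(x)G(y),$$
and let $\omega_m=\omega_{x^m}$. To a real polynomial $p$ we attach two
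differential operators with constant coefficients,
$$p^{\otimes}=p(D_x)p(D_y),\qquad
B_p=\frac{p(D_x)p'(D_y)-p'(D_x)p(D_y)}{D_x-D_y}.$$
The following identities are immediate:
\begin{gather}
p(D)(xG)=x\,p(D)G+p'(D)G,\label{comm}\\
B_{pq}=p^\otimes B_q+q^\otimes B_p,\label{leib}\\
B_p(D_x-D_y)\big[G(x)G(y)\big]=p(D)G\wedge p'(D)G,\label{wr}\\
F_j\wedge F_i=(t_i-t_j)\,\omega_{F_{ij}},\qquad
(D_x-D_y)(xy)^{m+1}=-(m+1)\,\omega_m .\label{wedge}
\end{gather}
Call a polynomial in $x,y$ \emph{positive} if it is a linear combination, with
nonnegative coefficients, of polynomials $\omega_G$ with $G$ real. The next
lemma plays the role of the Christoffel--Darboux identity of Heilmann and Lieb
\cite{HL}.

\begin{lemma}\label{sos}
If $n\ge2$, $P=p(D)x^n\in\calH_n$ and $G\in\calH_{n-2}$, then $B_p\,\omega_G$
is positive.
\end{lemma}

\begin{proof}
Let $a=Z(P)$. We have $p(D)x^{n-1}=\frac1n\sum_iP_i$, and \eqref{comm} gives
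$p'(D)x^{n-1}=-\frac1n\sum_ia_iP_i$. So \eqref{wr} and \eqref{wedge} yield
\begin{equation}\label{base}
B_p\,\omega_{n-2}=\frac1{n^2(n-1)}\sum_{i<j}(a_i-a_j)^2\,\omega_{P_{ij}} .
\end{equation}

Put $m=n-2$ and $\partial=D_xD_y/(m+1)$. For a real polynomial $g$ set
$E_g=g^\otimes-\partial B_g$. Since $\omega_m=x^{m+1}\wedge x^m$ and
$\partial\omega_m=-(D_x-D_y)(xy)^m$, formulas \eqref{comm} and \eqref{wr} give
$$g^\otimes\omega_m=\omega_{g(D)x^m}+g'(D)x^m\wedge g(D)x^m
=\omega_{g(D)x^m}+\partial B_g\,\omega_m .$$
In other words, $E_g\,\omega_m=\omega_{g(D)x^m}$.

We now use induction on $n$. Write $G=g(D)x^m$. All our operators commute, so
$B_p\,\omega_G=E_gB_p\,\omega_m$. By \eqref{base} it suffices to show that
$E_g\,\omega_H$ is positive for every $H=h(D)x^m\in\calH_m$. From \eqref{leib}
we get $E_gE_h=E_{gh}+\partial^2B_gB_h$, and hence
$$E_g\,\omega_H=\omega_{g(D)H}+B_gB_h\,\partial^2\omega_m .$$
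The last term vanishes if $m\le1$. If $m\ge2$, then $\partial^2\omega_m$ is a
positive multiple of $\omega_{m-2}$. By \eqref{base}, $B_h\,\omega_{m-2}$ is a
nonnegative combination of polynomials $\omega_K$ with $K\in\calH_{m-2}$. Each
$B_g\,\omega_K$ is positive by the induction hypothesis.
\end{proof}

Let $P=p(D)x^n$ and $F$ belong to $\calH_n$. Assume that $F$ and $f=p(D)F$ have
simple zeros $t_1>\dots>t_n$ and $\xi_1>\dots>\xi_n$. For every real $s$ the
polynomial $f-s\,p(D)F_i=p(D)(F-sF_i)$ is hyperbolic. By Obreschkoff's theorem
(see \cite{BS}), the zeros of the monic polynomial $p(D)F_i$ interlace those of
$f$. Thus
\begin{equation}\label{inter}
p(D)F_i=\sum_lw_{li}f_l,\qquad
w_{li}=\frac{(p(D)F_i)(\xi_l)}{f'(\xi_l)}\ge0,\qquad\sum_lw_{li}=1 .
\end{equation}
Fix $k$. For a polynomial $G(x)$ and an antisymmetric polynomial $\Omega(x,y)$
put
$$\Lambda(G)=\sum_{l\le k}\frac{G(\xi_l)}{f'(\xi_l)},\qquad
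\Lambda_2(\Omega)=(\Lambda\otimes\Lambda)\Big(\frac{\Omega}{x-y}\Big).$$
These functionals depend only on $f$ and $k$.

\begin{lemma}\label{tilt}
In this situation let $G=\sum_i\theta_iF_i$, where all $\theta_i\ge0$, and
suppose that $\tau=\Lambda(p(D)G)>0$. Then there is $\nu\in[0,1]^n$ with
$\sum_i\nu_i=k$ and
\begin{equation}\label{moment}
\sum_i\nu_it_i-S_k(Z(f))
=\Lambda\big(p'(D)F'\big)+\tau^{-1}\Lambda_2\big(B_p(F'\wedge G)\big).
\end{equation}
If $G=F_1$, one can take $\nu_1=1$.
\end{lemma}

\begin{proof}
Put $K_i=\Lambda(p(D)F_i)=\sum_{l\le k}w_{li}$ and
$e_{ij}=\Lambda_2(B_p\,\omega_{F_{ij}})$. We first show that these numbers
behave like the diagonal entries and the squared off-diagonal entries of an
orthogonal projection of rank $k$. Clearly $0\le K_i\le1$ and
$\sum_iK_i=\Lambda(f')=k$. We claim that
\begin{equation}\label{proj}
0\le e_{ij}\le K_iK_j,\qquad\sum_{j\ne i}e_{ij}=K_i-K_i^2 .
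\end{equation}

By Lemma \ref{sos}, the kernel $\Xi(x,y)=(B_p\,\omega_{F_{ij}})/(x-y)$ is
positive semidefinite. The number $2\Xi(x,x)$ is the value of
$(D_x-D_y)B_p\,\omega_{F_{ij}}$ at $y=x$. Using \eqref{comm} we find
\begin{align*}
\Xi(x,x)&=\big(p'(D)F_{ij}\big)^2-p(D)F_{ij}\cdot p''(D)F_{ij}\\
&=p(D)F_i\cdot p(D)F_j-f\cdot p(D)F_{ij}.
\end{align*}
So the matrix with entries $\Xi(\xi_l,\xi_m)/(f'(\xi_l)f'(\xi_m))$ is positive
semidefinite and has diagonal entries $w_{li}w_{lj}$. The Cauchy--Schwarz
inequality gives
$$0\le e_{ij}\le\Big(\sum_{l\le k}\sqrt{w_{li}w_{lj}}\Big)^2\le K_iK_j .$$

Next, $\sum_{j\ne i}\omega_{F_{ij}}=F_i\wedge F_i'=-(D_x-D_y)[F_i(x)F_i(y)]$.
If $g=p(D)F_i$, then $p'(D)F_i=f-(x-t_i)g$ by \eqref{comm}. Hence \eqref{wr}
and \eqref{inter} give
$$\sum_{j\ne i}B_p\,\omega_{F_{ij}}=f\wedge g-\omega_g
=\sum_lw_{li}\,\omega_{f_l}-\omega_g .$$
Since $\Lambda(f_l)$ is $1$ for $l\le k$ and $0$ otherwise, applying
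$\Lambda_2$ completes the proof of \eqref{proj}.

Now define $\nu_i=K_i+\tau^{-1}\sum_{j\ne i}(\theta_i-\theta_j)e_{ij}$. This
imitates the formula for a determinantal process conditioned to contain a given
point. Since $e_{ij}=e_{ji}$, we have $\sum_i\nu_i=k$. From
$\tau=\sum_j\theta_jK_j$ and \eqref{proj} we get
$$\tau\nu_i=\theta_iK_i+\sum_{j\ne i}\theta_j(K_iK_j-e_{ij})\in[0,\tau].$$
This also shows that $\nu_1=1$ when $G=F_1$.

It remains to check \eqref{moment}. Since $\sum_it_iF_i=xF'-nF$, formula
\eqref{comm} gives
$$\sum_it_iK_i=\Lambda\big(xf'+p'(D)F'-nf\big)
=S_k(Z(f))+\Lambda\big(p'(D)F'\big).$$
By \eqref{wedge},
$$\sum_{i<j}(\theta_i-\theta_j)(t_i-t_j)\,\omega_{F_{ij}}
=\sum_{i,j}\theta_i\,F_j\wedge F_i=F'\wedge G .$$
Applying $\tau^{-1}\Lambda_2B_p$ to this identity shows that
$\sum_it_i(\nu_i-K_i)$ is the last term of \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
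The case $n=1$ is trivial, so let $n\ge2$. Write $P=p(D)x^n$, $Q=q(D)x^n$ and
$f=(pq)(D)R$. Consider the discriminants of $R$, $p(D)R$, $q(D)R$ and $f$, and
the resultants of $f$ with the polynomials $(pq)(D)R_i$. They are polynomials
in the zeros of $P,Q,R$, and none vanishes identically. Indeed, for the
discriminants take $P=Q=x^n$ and $R$ with simple zeros, and for the resultants
take $Q=R=x^n$ and $P$ with simple zeros. By continuity we may assume that all
of them are nonzero. Then $\tau=\Lambda((pq)(D)R_1)>0$ by \eqref{inter}.

Apply Lemma \ref{tilt} three times, with $(p,F,G)$ replaced by
$$\big(q,\ p(D)R,\ p(D)R_1\big),\qquad\big(p,\ q(D)R,\ q(D)R_1\big),\qquad
(pq,\ R,\ R_1).$$
The coefficients $\theta_i$ are nonnegative by \eqref{inter}, and $f$ and
$\tau$ are the same in all three cases. Let $\nu^{(1)},\nu^{(2)},\nu^{(3)}$ be
the resulting vectors. By \eqref{leib} and the rule $(pq)'=pq'+qp'$, the right
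side of \eqref{moment} in the third case is the sum of the right sides in the
first two. Therefore
$$\langle\nu^{(1)},Z(P\boxplus R)\rangle+\langle\nu^{(2)},Z(Q\boxplus R)\rangle
=S_k(Z(f))+\langle\nu^{(3)},\delta\rangle .$$
Each $\nu^{(j)}$ lies in $[0,1]^n$ and has sum $k$. So the left side is at most
$S_k(Z(P\boxplus R))+S_k(Z(Q\boxplus R))$. Since $\nu^{(3)}_1=1$, the last term
is at least $\delta_1$ plus the sum of the $k-1$ smallest entries of $\delta$.
\end{proof}

For $\la\ge0$ we have $Z(D_\la x^n)=((n-1)\la,-\la,\dots,-\la)$. With
$R=D_\la x^n$ the entries of $\delta$ occurring in Theorem \ref{exact} thus add
up to $S_k(\delta)$. Equality holds for $k=n$, which proves Corollary \ref{Dla}
in this case. The case $\la<0$ follows from the substitution $x\mapsto-x$.

\section{Remarks and open questions}

Corollaries \ref{mean} and \ref{super} show each other to be sharp. Suppose
that $a_n,b_n\ge0$ and $a_1+b_1\le c_k-c_{k+1}$. For each of the four sums that
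contain $X_c$, the first $k$ eigenvalues are then at least $c_k$ and the others
are at most $c_k$. Corollary \ref{super} with $\varphi(t)=\max(t-c_k,0)$ is the
reverse of the inequality for $S_k$ in Corollary \ref{mean}. So both are
equalities.

The use of the unitary group is essential:

\begin{proposition}
Corollary \ref{mean} fails for orthogonally invariant real symmetric
$2\times2$ matrices.
\end{proposition}

\begin{proof}
The traceless real symmetric $2\times2$ matrices form a plane, on which the
largest eigenvalue is a Euclidean norm $r$. Let $X,Y,W$ be uniformly
distributed on the circles of radii $\varepsilon,\varepsilon,1$. Let
$M_\varepsilon$ be the operator of averaging over circles of radius
$\varepsilon$. Then
$$\bE\big(r(X+Y+W)+r(W)-r(X+W)-r(Y+W)\big)$$
is the value of $(M_\varepsilon-1)^2r$ at $r=1$. The bi-Laplacian of $r$ is
$r^{-3}$, so this value is $\varepsilon^4/16+O(\varepsilon^6)$. It is positive
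for small $\varepsilon$.
\end{proof}

Not every consequence of Theorem \ref{main} carries over to polynomials. Take
$P=Q=x(x-2)$ and $R=x^2-1$. Then $P\boxplus R$ has zeros $1\pm\sqrt2$, and
$P\boxplus Q\boxplus R$ has zeros $2\pm\sqrt3$. Since $2+2\sqrt2>3+\sqrt3$, the
polynomial analogue of Corollary \ref{super} is false. A proof of Conjecture
\ref{LRconj} must therefore distinguish between the two halves of Theorem
\ref{main}.

Leake and Ryder also conjectured a converse (\cite[\S 2]{LR}). Let
$\alpha,\beta,\gamma,\delta$ be the zeros of $P\boxplus R$, $Q\boxplus R$,
$P\boxplus Q\boxplus R$ and $R$. Suppose that
$\sum_I\gamma_i+\sum_L\delta_l\le\sum_J\alpha_j+\sum_K\beta_k$ for all $P,Q,R$.
Their conjecture is that the inequality with indices $(I,J,K)$ then holds on
$\calK_n$.

\begin{proposition}
This converse fails for $n=4$, $I=L=J=\{3,4\}$ and $K=\{1,3\}$.
\end{proposition}

\begin{proof}
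By translation we may assume that the zeros of $Q$ and of $R$ have mean zero.
Then $\delta_3+\delta_4\le0\le\beta_1+\beta_3$. Since $Z(x^4)\prec Z(Q)$ and
convolution preserves the spectral order (\cite{BB}), we have
$\alpha\prec\gamma$. Hence $\gamma_3+\gamma_4\le\alpha_3+\alpha_4$, and the
inequality for polynomials holds. The inequality with indices $(I,J,K)$ fails
for $A=\diag(1,1,0,0)$ and $B=\diag(0,0,1,1)$, where it reads $2\le1$.
\end{proof}

The main open problem is to remove the error term from Theorem \ref{approx}.
For the majorization part of Conjecture \ref{LRconj} it would suffice to obtain
$\nu^{(3)}=(1,\dots,1,0,\dots,0)$ in the proof of Theorem \ref{exact}. This
seems to call for an analogue of Lemma \ref{sos} in more than two variables. It
would also be interesting to decide whether Theorem \ref{main} holds for
quaternionic Hermitian matrices, and whether Theorem \ref{words} holds for the
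crystals of other semisimple Lie algebras.

\end{document}
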